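\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rcal}{\mathscr{R}}

\begin{document}
\title[]{Towards Hilbert's tenth problem in four integer unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert's tenth problem over $\Z$ is known to be unsolvable for equations in five unknowns. We prove that it is unsolvable in four unknowns, assuming a Cram\'er-type hypothesis on primes among sums of Lucas numbers. Given any Diophantine equation, we construct a hypersurface in affine four-space whose integral points yield solutions of that equation. This part is unconditional. The hypothesis is used only to produce an integral point from a solution.
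\end{abstract}

\maketitle

\section{Introduction}

By the work of Davis, Putnam, Robinson and Matiyasevich \cite{DPR, Mat}, no algorithm decides whether a polynomial equation has a solution in integers. Two questions have guided the subject since: over which rings does this remain true, and how few unknowns are needed?

The first question motivated the work of Garcia-Fritz and Pasten \cite{GFP} on the fields $\Q(\sqrt[3]{p},\sqrt{-q})$. It has now been answered for all rings of integers \cite{KP, ABHS}, and solutions have been announced for $\Q$ and for all number fields \cite{OAI, BB1, BB2}. The second question is open even for $\Z$. The main steps have been the following.
\begin{itemize}
\item[(i)] Thirteen unknowns ranging over the natural numbers suffice \cite{MR}, and in fact nine do (Matiyasevich, see \cite{Jones}).
\item[(ii)] Eleven unknowns ranging over $\Z$ suffice \cite{Sun11}. This number was lowered in \cite{SunFew}.
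\item[(iii)] Five unknowns ranging over $\Z$ suffice (Sun and Xie, as reported in \cite{SunQ}).
\end{itemize}

In this paper we treat four unknowns. We fall short of an unconditional theorem, because we need the following statement, which we cannot prove. For an integer $A$ let $V_n(A)$ be given by $V_0=2$, $V_1=A$ and $V_{n+1}=AV_n-V_{n-1}$.

\begin{hypothesis}\label{Hyp}
There is a positive integer $k$ such that, for all integers $A\ge3$ and $\kappa\ge1$, the following holds once $m$ is large in terms of $A$ and $\kappa$. Let $a_1,a_2,b_1,\dots,b_k\le A^{\kappa m}$ be positive integers such that
\begin{itemize}
\item the $b_i$ all have the same prime divisors, and these include every prime $\le A$;
\item $\gcd(a_1a_2,b_1)=1$ and $a_2>2A^m(b_1+\dots+b_k)$.
\end{itemize}
Then there are $s_1,\dots,s_k\in\{0,\dots,m\}$ for which both of the numbers
$$
a_1+\sum_i b_iV_{s_i}(A)\qquad\mbox{and}\qquad a_2-\sum_i b_iV_{s_i}(A)
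$$
are prime.
\end{hypothesis}

Our main result is as follows.

\begin{theorem}\label{ThmMain}
Let $k\ge1$. There is an algorithm that attaches to each polynomial $P$ with integer coefficients, in any number of variables, a polynomial $P^\sharp\in\Z[x,f,v,w]$ with these properties.
\begin{itemize}
\item[(i)] If $P^\sharp$ has a zero in $\Z^4$, then $P$ has an integral zero.
\item[(ii)] If Hypothesis \ref{Hyp} holds with this $k$, then the converse is true.
\end{itemize}
In particular, Hypothesis \ref{Hyp} implies that Hilbert's tenth problem over $\Z$ is unsolvable for equations in four unknowns, and hence that the existence of integral points on affine threefolds is undecidable.
\end{theorem}

The unknowns play the following roles. The first, $x$, solves a fixed Pell equation and so provides a large exponent $m$. The third, $v$, solves a Pell equation depending on $x$ and $f$. The residues of its exponent modulo various linear functions of $m$ form a list $r_0,r_1,\dots$, which can be as long as we wish. If $f$ is small, a single congruence forces it to be an explicit combination of polynomials in the numbers $V_{r_i}(A)$. Further congruences then show that the quotients $r_i/r_0$ solve a prescribed system of equations. The last unknown $w$ merges all the conditions into one equation.

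The difficulty is to say that $f$ is small without spending a fifth unknown. We use the fact that an integer $t\equiv1\bmod4$ which divides $v^2+1$ must be positive. This costs nothing, since $v$ is already present. But it certifies only those $t$ whose prime factors are all $\equiv1\bmod4$, and our $t$ lies in a lacunary family. This is the one place where Hypothesis \ref{Hyp} enters.

We close with the evidence for the hypothesis, which is heuristic and is not used below. There are about $m^k$ sums. Each should give a pair of primes with probability at least $m^{-2-o(1)}$. The condition on the prime divisors of the $b_i$ is there to rule out covering congruences when $k$ is large. Cram\'er's model then predicts that a given choice of data fails with probability at most $\exp(-m^{k-2-o(1)})$, while there are only $\exp(O(m))$ choices. The hypothesis is close in spirit to the open question of whether every large integer is the sum of a prime and boundedly many powers of two (cf.\ \cite{Gal}), and we expect it to be hard.

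\section{Preliminaries on Lucas sequences}

\subsection{Identities and congruences}
Let $\beta$ be a root of $T^2-BT+1$. For $n\in\Z$ put $V_n(B)=\beta^n+\beta^{-n}$ and $U_n(B)=(\beta^n-\beta^{-n})/(\beta-\beta^{-1})$. These are polynomials in $B$ with integer coefficients. The following facts are classical:
$$
V_{-n}=V_n,\qquad V_aV_b=V_{a+b}+V_{a-b},\qquad V_a(V_b(B))=V_{ab}(B),\qquad U_n(2)=n,
$$
\begin{equation}\label{EqTaylor}
V_z(B)\equiv zB \bmod B^3\qquad\mbox{for every integer } z\equiv1\bmod4 .
\end{equation}
Also $V_g(B)\equiv B\bmod g$ for every prime $g$ and every integer $B$.

For an integer $B$, the integral solutions of $u^2=(B^2-4)v^2+4$ are the pairs $\pm(V_n(B),U_n(B))$ with $n\in\Z$. For such a solution we have
\begin{equation}\label{EqDouble}
(B^2-4)v^2+2=V_{2n}(B).
\end{equation}

From now on $A\ge3$ is an integer, $\alpha>1$ is the larger root of $T^2-AT+1$, and $V_n=V_n(A)$.

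\begin{lemma}\label{LemPer} Let $h\ge1$.
\begin{itemize}
\item[(i)] If $a\equiv\pm b\bmod 4h$, then $V_a\equiv V_b\bmod V_h$.
\item[(ii)] If $a\equiv\pm b\bmod 2h+1$, then $V_a\equiv V_b\bmod V_{h+1}-V_h$. Moreover $V_{h+1}-V_h\ge(A-2)V_h$.
\item[(iii)] If $h>6$, then $V_h$ has a prime factor $\ell\ge4h-1$ such that $V_a\equiv V_b\bmod\ell$ implies $a\equiv\pm b\bmod4h$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) follows from $V_{a+2h}+V_a=V_hV_{a+h}$.

For (ii), the sequences $j\mapsto V_{h+1+j}$ and $j\mapsto V_{h-j}$ satisfy the same recurrence. They are congruent for $j=0$ and $j=-1$, hence for all $j$. Together with $V_{-a}=V_a$ this gives the congruence. The inequality comes from $V_{h+1}=AV_h-V_{h-1}\ge(A-1)V_h$.

For (iii), let $\ell$ be a primitive prime divisor of $U_{2h}(A)=U_h(A)V_h$, which exists by Carmichael's theorem \cite{Car}. Then $\ell\mid V_h$, and $\alpha$ has order $4h$ modulo a prime above $\ell$. This order divides $\ell\pm1$. Finally, in a field the equality $\alpha^a+\alpha^{-a}=\alpha^b+\alpha^{-b}$ forces $\alpha^a=\alpha^{\pm b}$.
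\end{proof}

\subsection{Rings of functions of the exponent}\label{ParRings}
Let $\Rcal$ be the subring of $\Z[X^{\pm1},Z^{\pm1}]$ fixed by the involution $(X,Z)\mapsto(X^{-1},Z^{-1})$. The \emph{degree} of an element is the largest exponent of $X$ occurring in it. The ring $\Rcal$ does not depend on $A$.

Once $A$ is chosen, the substitution $X=\alpha^m$, $Z=\alpha$ turns each element of $\Rcal$ into an integer-valued function of $m\in\Z$. Accordingly we write $V_{am+b}$ for the element $X^aZ^b+X^{-a}Z^{-b}$.

Let $\Lambda$ be the $\Q$-algebra spanned by these functions. It is the coordinate ring of a Pell conic, and $\Lambda\otimes\C=\C[X^{\pm1}]$. So two elements of $\Lambda$ with no common zero $X\in\C^\times$ generate the unit ideal. Let
$$
\Lambda_0=\{\lambda\in\Lambda : \lambda(1)\in\Z\},
$$
where $\lambda(1)$ denotes the value at $m=1$.

\begin{lemma}\label{LemRing}
\begin{itemize}
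\item[(i)] For each $\lambda\in\Lambda_0$ one can compute $N\ge1$ such that $\lambda(m)\in\Z$ whenever $m\equiv1\bmod N$.
\item[(ii)] Let $S,T\in\Lambda_0$ generate the unit ideal of $\Lambda$, and suppose that $T(1)=1$. Then they generate the unit ideal of $\Lambda_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $c\ge1$ such that $c\lambda$ comes from $\Rcal$. Let $N$ be a period of the sequence $V_n\bmod c$. Then $c\lambda(m)\equiv c\lambda(1)\equiv0\bmod c$ for $m\equiv1\bmod N$, which proves (i).

For (ii), write $aT+bS=1$ in $\Lambda$. Replace $a$ by $a+b(1)S$ and $b$ by $b-b(1)T$. The new coefficients take the values $1$ and $0$ at $m=1$.
\end{proof}

\section{A general construction of equations in four unknowns}

\subsection{Diagonal systems}
We first put the given equation in a convenient shape.

\begin{lemma}\label{LemDiag}
From $P$ one can compute a finite system $\Sigma$ of equations of the form
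$$
c_0z_0^d+c_1z_1^d+\dots+c_\nu z_\nu^d=0,\qquad c_i\in\Z,\quad d\in\{1,2\},
$$
with the following property. The polynomial $P$ has an integral zero if and only if $\Sigma$ has an integral solution with $z_0=1$ and all $z_i\equiv1\bmod4$.
\end{lemma}
\begin{proof}
After adding unknowns, $P=0$ becomes a system of equations of the types $w=1$, $w_1+w_2=w_3$ and $w_2=w_1^2$. Put $z=4w+1$ for each unknown $w$. The first two types become $z-5z_0=0$ and $z_1+z_2-z_3-z_0=0$.

For the third type, add the unknowns $z_1'=2z_0-z_1$ and $z_2'=z_2+4z_0$. Then $z_1^2+z_1'^2=32w_1^2+2$ and $z_2'^2-z_2^2=32w_2+24$. So the equation becomes $z_2'^2-z_2^2-z_1^2-z_1'^2-22z_0^2=0$.
\end{proof}

We call such a solution of $\Sigma$ \emph{admissible}.

\subsection{Combining relations}
The next result is a variant of the relation-combining theorem of Matiyasevich and Robinson \cite{MR}; see \cite{Sun11} for versions over $\Z$. Here one of the square roots is allowed to appear in the other conditions.

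\begin{proposition}\label{PropCombine}
Let $R=(A^2-4)x^2+4$ and let $S,d,e\in\Z[x,f,v,u]$. Suppose that $d$ and $e$ have no common zero of the form $(x,f,v,\pm\sqrt R)$ with $x,f,v\in\Z$. Then one can compute $P^\sharp\in\Z[x,f,v,w]$ which has an integral zero if and only if there are integers $x,f,v,u$ such that
$$
u^2=R,\qquad S\mbox{ is a square},\qquad d\mid e .
$$
\end{proposition}
\begin{proof}
We omit $x,f,v$ from the notation. Compute $\Omega\in\Z[x,f,v]$ such that
$$
\Omega>|e(u)d(-u)|+|S(u)|+1
$$
for all integers $x,f,v$ and both values $u=\pm\sqrt R$. Put
$$
P^\sharp=\prod_{u^2=R}\ \prod_{s^2=S(u)}\big(d(u)(w-\Omega u-s)-e(u)\big)\in\Z[x,f,v,w].
$$
If the three conditions hold, then $d\ne0$ and $w=\Omega u+s+e/d$ gives an integral zero.

Conversely, suppose that one of the factors vanishes at an integral point. Then $d(u)\ne0$ by assumption, and $w=\Omega u+s+e(u)/d(u)$.

Assume that $u$ is irrational. Then $d(u)d(-u)$ is a non-zero integer, so every conjugate of $s+e(u)/d(u)$ has absolute value less than $\Omega$. Apply an automorphism sending $u$ to $-u$ and subtract. We obtain $2\Omega|u|<2\Omega$, which is false because $|u|\ge2$.

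Hence $u\in\Z$. It follows that $s$ is rational, so $s\in\Z$, and therefore $e/d\in\Z$.
\end{proof}

\subsection{Comparison with earlier methods}
Several tools used below are old. The congruence $U_n(B)\equiv n\bmod B-2$ goes back to J. Robinson. The choice of the base $B$ by the Chinese remainder theorem is due to Matiyasevich; see \cite{Mat, MR}. Reading a quotient of indices from a congruence such as \eqref{EqTaylor} is standard in this subject; see for instance \cite{Denef}.

The usual ways to express an inequality over $\Z$ are sums of squares or an additional Pell equation \cite{Sun11}. Each of them costs at least one unknown, and this is the cost that we avoid.

We know the theorem of Sun and Xie only from its statement in \cite{SunQ}, and we do not use it. It is possible that their proof overlaps with our Sections \ref{SecStore} and \ref{SecTest}.

\section{Storing exponents: small remainders}\label{SecStore}

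Fix $k$, and fix a system $\Sigma$ in the unknowns $z_0,\dots,z_\nu$ as in Lemma \ref{LemDiag}. We work with tuples $\mathbf r=(r_0,\dots,r_{\nu+k})$ of non-negative integers, and we always write $g=r_0$. The last $k$ entries are spare, and they will serve only to find primes.

The aim of this section is to store a whole tuple $\mathbf r$ in a single integer $F(\mathbf r)$. Implied constants may depend on $\Sigma$ and $k$, and they are computable. The same holds for the meaning of ``$m$ is large'' in this section and the next.

\subsection{The test moduli}
Make a list of the left-hand sides of the equations of $\Sigma$, together with the monomials $z_1^3,\dots,z_\nu^3$. Number the list by $j=2,\dots,J$, and write its $j$-th member as $\sum_ic_{ji}z_i^{d_j}$. Put
$$
E_j(\mathbf r)=\sum_{i=0}^\nu c_{ji}V_{2^jr_i}^{\,d_j}.
$$
The \emph{test moduli} $T\in\Rcal$, and the value $w_T(\mathbf r)$ to be stored at each of them, are as follows.
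$$
\begin{array}{c|l|l|l}
\mbox{type}& T & w_T(\mathbf r) & \\ \hline
\mathrm{I}& V_{2m} & V_{2g} &\\
\mathrm{II}& V_{m+a} & V_{2g} & 1\le a\le5\\
\mathrm{III}& V_{2(m+a)} & V_{4g} & 1\le a\le5\\
\mathrm{IV}& V_{2^jm}^{\,4} & V_{2^jg}^{\,4}+V_{2^jm}E_j(\mathbf r) & 2\le j\le J
\end{array}
$$
In each case we can write $w_T(\mathbf r)=\sum_{i=0}^\nu\varphi_{T,i}(V_{r_i})$, with polynomials $\varphi_{T,i}\in\Rcal[y]$ that do not depend on $A$. Let $d_0$ be the largest of their degrees in $y$. Let $G\in\Rcal$ be the product of all the test moduli, and let $\delta$ be its degree.

\subsection{The storage moduli}
Put $L=4(3\delta+d_0+3)$. Choose integers $e_0,\dots,e_{\nu+k}>L$ such that the numbers $2L+2e_i+1$ are distinct primes. Define
$$
h_i=Lm+e_i,\qquad C_i=V_{h_i+1}-V_{h_i}\in\Rcal,\qquad M=\prod_iC_i .
$$
By the \emph{coefficients} of $\Phi\in\Rcal[y]$ we mean those of the Laurent polynomial $\Phi(\rho+\rho^{-1})$ in the variables $X,Z,\rho$.

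\begin{lemma}\label{LemPhi}
One can compute $\Phi_0,\dots,\Phi_{\nu+k}\in\Rcal[y]$, of degree at most $3\delta$ in $X$ and at most $d_0$ in $y$, such that:
\begin{itemize}
\item[(i)] $\Phi_i\equiv2C_i\sum_T(G/T)\varphi_{T,i}\bmod G$ for $i\le\nu$, and $\Phi_i=G^2y$ for $i>\nu$;
\item[(ii)] all coefficients of $\Phi_i$ are non-negative, and the coefficient of the monomial $\rho^d$ is positive for $1\le d\le\deg_y\Phi_i$.
\end{itemize}
\end{lemma}
\begin{proof}
The element $G^2$ has non-negative coefficients and a positive constant term. This settles the case $i>\nu$.

As a Laurent polynomial in $X$ over $\Z[Z^{\pm1}]$, the extreme coefficients of $G$ are units. So any $\psi\in\Rcal$ can be written as $\psi_0+G\chi$ in $\Z[X^{\pm1},Z^{\pm1}]$, where the exponents of $X$ in $\psi_0$ lie in $[-\delta,\delta]$. Add to this identity its image under the involution. We find that $2\psi$ is congruent modulo $G\Rcal$ to an element of $\Rcal$ of degree at most $\delta$.

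Hence for $i\le\nu$ there is $\Phi_i^0$ satisfying (i), of degree at most $\delta$ in $X$ and at most $d_0$ in $y$. Take
$$
\Phi_i=\Phi_i^0+c\,G^2\sum_{|a|\le\delta}\ \sum_{|b|\le c}\ \sum_{|d|\le d_0}X^aZ^b\rho^d
$$
with $c$ a sufficiently large integer.
\end{proof}

Nothing so far depends on $A$. \emph{We now fix $A$ so that $A-2$ is at least twice the sum of all the coefficients of all the $\Phi_i$.} Put
$$
F(\mathbf r)=\sum_i\Phi_i(V_{r_i})\frac M{C_i},\qquad H=V_{K(m-1)+1}-V_{K(m-1)-1},
$$
where $K=(\nu+k+1)L-3L/4$. The function $H$ has the same sign as $m-1$, and
\begin{equation}\label{EqH}
H\asymp M\alpha^{-3Lm/4}\qquad\mbox{as }m\to+\infty .
\end{equation}

\subsection{Rigidity of small solutions}

\begin{proposition}\label{PropStore}
Let $m$ be large. Let $f$ and $n$ be integers such that
$$
|f|<H\qquad\mbox{and}\qquad f\equiv\sum_i\Phi_i(V_n)\frac M{C_i}\bmod M .
$$
Then $f=F(\mathbf r)$ for some $\mathbf r$ with $0\le r_i\le h_i$ for all $i$.
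\end{proposition}
\begin{proof}
For $e\in\Z$, let $[e]_i$ be the element of $\{0,\dots,h_i\}$ that is congruent to $\pm e$ modulo $2h_i+1$. Put $r_i=[n]_i$.

Let $c^{(i)}_{abd}$ be the coefficient of $X^aZ^b\rho^d$ in $\Phi_i$. It is unchanged when $(a,b,d)$ is replaced by its negative. Therefore
$$
\Phi_i(V_{r_i})=\frac12\sum_{a,b,d}c^{(i)}_{abd}V_{am+b+dr_i}.
$$
Let $\Psi_i$ be the integer obtained from this sum by replacing each index $e$ with $[e]_i$. The non-constant terms occur in equal pairs, so Lemma \ref{LemPer}(ii) gives $\Psi_i\equiv\Phi_i(V_{r_i})\equiv\Phi_i(V_n)\bmod C_i$.

By the same lemma and the choice of $A$, we have $0\le\sum_i\Psi_i/C_i\le1/2$. Since $|f|<H<M/2$, the congruence for $f$ is an equality:
$$
\frac fM=\sum_i\frac{\Psi_i}{C_i}.
$$

Every term on the right is non-negative. Suppose that $[dr_i]_i\ge h_i/2$ for some $i$ and some $1\le d\le\deg_y\Phi_i$. Then Lemma \ref{LemPhi}(ii) gives $f/M\gg\alpha^{-Lm/2}$, which contradicts \eqref{EqH}. So $[dr_i]_i<h_i/2$ for all such $i$ and $d$.

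By induction on $d$ we deduce that $dr_i<h_i/2$. Indeed, this holds for $d=1$. If it holds for $d-1$, then $dr_i<h_i$, and so $dr_i=[dr_i]_i<h_i/2$.

Consequently every index occurring in $\Phi_i(V_{r_i})$ satisfies $|am+b+dr_i|\le3\delta m+O(1)+h_i/2\le h_i$. Thus $\Psi_i=\Phi_i(V_{r_i})$.
\end{proof}

\subsection{Reading the stored values}
We view the moduli as functions of $X\in\C^\times$.
\begin{itemize}
\item The zeros of the test moduli are given by $X^{2^{j+1}}=-1$ for $1\le j\le J$, by $(X\alpha^a)^2=-1$, and by $(X\alpha^a)^4=-1$. These sets are pairwise disjoint and contain no real number.
\item We have $C_i=(\alpha-1)\alpha^{-h_i-1}(\alpha^{2h_i+1}-1)$. So the zeros of $C_i$ satisfy $|X|=\alpha^{-(2e_i+1)/(2L)}$, which is not an integral power of $\alpha$.
\end{itemize}
Put $T^*=T/T(1)\in\Lambda_0$. By Lemma \ref{LemRing}(ii), the elements $M$ and $T^*$, as $T$ runs over the test moduli, are pairwise comaximal in $\Lambda_0$. By the same lemma there are $\varepsilon_T\in\Lambda_0$ with
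$$
\varepsilon_T\cdot2M(G/T)\equiv1\bmod T^*\Lambda_0 .
$$
Lemma \ref{LemPhi}(i) gives $F(\mathbf r)\equiv2M(G/T)\,w_T(\mathbf r)\bmod T$. Hence, for $m$ in a suitable progression $1\bmod N$, we have
\begin{equation}\label{EqRead}
\varepsilon_TF(\mathbf r)\equiv w_T(\mathbf r)\bmod T^*\qquad\mbox{for every }\mathbf r\mbox{ and every }T.
\end{equation}

\section{Testing the exponents: a second Pell equation}\label{SecTest}

\subsection{The conditions}\label{ParCond}
By the Chinese remainder theorem in $\Lambda_0[f]$, there is $B_0\in\Lambda_0[f]$ such that
\begin{itemize}
\item $B_0\equiv A$ modulo $M$, and modulo $T^*$ for each $T$ of type I, II or IV;
\item $B_0\equiv\varepsilon_Tf$ modulo $T^*$ for each $T$ of type III.
\end{itemize}
Define
$$
Q=4\cdot A!\cdot(MG)^2,\qquad t_\pm=1+Q\cdot(H-1\pm f),
$$
$$
B=2+t_+t_-(B_0-2),\qquad y=(B^2-4)v^2+2 .
$$
Then $B\equiv B_0\bmod MG$ and $B\equiv2\bmod t_+t_-$.

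Only finitely many elements of $\Lambda_0$ have occurred, counting the cofactors in the congruences and in the B\'ezout identities. Using Lemma \ref{LemRing}(i), we fix an even integer $N$ such that all of them take integer values when $m\equiv1\bmod N$. We also take $N$ so large that $N>e_i+1$ for all $i$, and that every $m>N$ counts as large in Propositions \ref{PropStore} and \ref{PropSound}. This is legitimate, because the constants in those two proofs do not involve $N$.

We say that a triple of integers $(m,f,v)$ with $m\equiv1\bmod N$ is \emph{accepted} if the following conditions hold.
\begin{enumerate}
\item\label{C1} $(B^2-4)v^2+4$ is a square.
\item\label{C2} $f\equiv\sum_i\Phi_i(y)M/C_i\bmod M$.
\item\label{C3} $y\equiv\varepsilon_Tf\bmod T^*$ for each $T$ of type I or II.
\item\label{C4} $y\equiv V_{8a}\bmod T^*$ for each $T=V_{2(m+a)}$ of type III.
\item\label{C5} $V_{2^{j-1}}(y)^4\equiv\varepsilon_Tf\bmod T^*$ for each $T=V_{2^jm}^{\,4}$ of type IV.
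\item\label{C6} $v^2+1\equiv0\bmod t_+t_-$.
\end{enumerate}
No inequality is imposed. In particular, $m$ is allowed to be negative.

\subsection{From accepted triples to solutions}

\begin{proposition}\label{PropSound}
If there is an accepted triple, then $\Sigma$ has an admissible solution.
\end{proposition}
\begin{proof}
\emph{Step 1: $f$ is small.} The integers $t_\pm$ are $\equiv1\bmod4$. By Condition \eqref{C6} all their prime factors are $\equiv1\bmod4$, so both are positive. Since $M$ and $G$ do not vanish at any integer $m$, we have $Q\ge4$. Hence $H-1\pm f\ge0$, that is, $|f|<H$. In particular $H>0$, so $m>1$. Therefore $m>N$.

\emph{Step 2: $f$ stores a tuple.} By Condition \eqref{C1} and \eqref{EqDouble}, we have $y=V_{2n}(B)$ for some $n\in\Z$. Thus $y\equiv V_{2n}$ modulo $M$, and also modulo $T^*$ for each $T$ of type I, II or IV. Condition \eqref{C2} and Proposition \ref{PropStore} give $f=F(\mathbf r)$ with $r_i=O(m)$. So \eqref{EqRead} applies to $f$.

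\emph{Step 3: $m=g^2$.} Let $T$ be of type I, II or III. The prime supplied by Lemma \ref{LemPer}(iii) exceeds $T(1)$, so it divides $T^*$. Condition \eqref{C3} says that $V_{2n}\equiv V_{2g}\bmod T^*$ for types I and II. Hence
$$
n\equiv\pm g\bmod4m,\qquad n\equiv\pm g\bmod m+a\quad(1\le a\le5).
$$
For $T=V_{2(m+a)}$ we have $B\equiv V_{4g}\bmod T^*$, so Condition \eqref{C4} says that $V_{8gn}\equiv V_{8a}\bmod T^*$. Hence $gn\equiv\pm a\bmod m+a$. It follows that
$$
g^4\equiv a^2\equiv m^2\bmod m+a\qquad(1\le a\le5).
$$
The least common multiple of $m+1,\dots,m+5$ is $\gg m^5$, whereas $g^4-m^2=O(m^4)$. Therefore $m=g^2$. Since $N$ is even, $g$ is odd.

\emph{Step 4: a hidden divisibility.} Fix $j$, let $T=V_{2^jm}^{\,4}$, and put
$$
D=V_{2^jg},\qquad W=V_{2^jm},\qquad Y=V_{2^jn},\qquad \tau=T(1).
$$
We have $D\mid W$, because $W=V_g(D)$ and $g$ is odd. Lemma \ref{LemPer}(i) gives $Y\equiv D\bmod W$, so also $D\mid Y$. By Condition \eqref{C5}, $W^4$ divides $\tau(D^4+WE_j(\mathbf r)-Y^4)$. Dividing by $W$ we get
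$$
\tau E_j(\mathbf r)\equiv\tau\,\frac{Y-D}W\,(Y^3+Y^2D+YD^2+D^3)\bmod W^3 .
$$
Hence
\begin{equation}\label{EqHidden}
V_{2^jg}^{\,3}\mid\tau E_j(\mathbf r).
\end{equation}

\emph{Step 5: the solution.} First take the index $j$ that corresponds to $z_i^3$. Apply Lemma \ref{LemPer}(iii) with $h=2^jg$. The resulting prime $\ell$ exceeds $\tau$, because $g=\sqrt m$ is large. By \eqref{EqHidden} we get $V_{2^jr_i}\equiv0\equiv V_{2^jg}\bmod\ell$, so $r_i\equiv\pm g\bmod4g$. Thus $r_i=|z_i|g$ for a unique integer $z_i\equiv1\bmod4$. Put $z_0=1$.

Now take an index $j$ that corresponds to an equation of $\Sigma$. By \eqref{EqTaylor} we have $V_{2^jr_i}=V_{z_i}(D)\equiv z_iD\bmod D^3$. Therefore
\begin{equation}\label{EqE}
E_j(\mathbf r)\equiv D^{d_j}\sum_ic_{ji}z_i^{d_j}\bmod D^3 .
\end{equation}
Since $d_j\le2$, it follows from \eqref{EqHidden} that $D$ divides $\tau\sum_ic_{ji}z_i^{d_j}$. This integer is $O(m)$, while $D\ge\alpha^{\sqrt m}$. So it is zero.
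\end{proof}

\section{Primes and Hilbert's tenth problem}

In this section we construct an accepted triple from an admissible solution, and then we prove Theorem \ref{ThmMain}.

Let $(z_0,\dots,z_\nu)$ be an admissible solution of $\Sigma$. By Dirichlet's theorem we may choose a prime $g$ that is as large as we wish and is congruent to $1$ modulo any given integer. Put
$$
m=g^2,\qquad r_i=|z_i|\,g\quad(0\le i\le\nu),\qquad \Pi=4m(m+1)\cdots(m+5).
$$
We choose $g$ so that $m\equiv1\bmod N$, so that $r_i\le m$ for $i\le\nu$, and so that the following two properties hold.
\begin{itemize}
\item[(a)] Each $T^*$ is coprime to $2(A^2-4)T(1)$.
\item[(b)] The integers $2h_i+1$ are pairwise coprime, and they are coprime to $\Pi$.
\end{itemize}
For (a), apply Lemma \ref{LemRing}(i) to $(T^*-1)/(2(A^2-4)T(1))$. For (b), note that a common prime factor of two non-proportional linear functions of $m$ divides their determinant. If $m\equiv1$ modulo that determinant, then this prime divides both values at $m=1$. That is excluded by the choice of the $e_i$.

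\subsection{Passing the tests of type IV}

\begin{lemma}\label{LemLift}
Let $g$ be large. There is a residue class $n_1\bmod\Pi_1$, with $\Pi_1$ a divisor of $G$ that is coprime to $\Pi\cdot\prod_i(2h_i+1)$, with the following property. If $n\equiv g\bmod4m$ and $n\equiv n_1\bmod\Pi_1$, then
$$
V_{2^jn}^{\,4}\equiv w_T(\mathbf r)\bmod T^*\qquad\mbox{for each }T=V_{2^jm}^{\,4}.
$$
\end{lemma}
\begin{proof}
The integers $T^*$ are pairwise coprime. So we may fix $j$ and treat one prime $\ell\mid T^*$ at a time. Let $D$, $W$ and $Y$ be as in Step 4 above, and let $c$ be the $\ell$-adic valuation of $W$. We must arrange that
\begin{equation}\label{EqGoal}
Y^4\equiv D^4+WE_j(\mathbf r)\bmod\ell^{4c}.
\end{equation}
We know that $Y\equiv D\bmod W$. We also know that $D^3\mid E_j(\mathbf r)$, by \eqref{EqTaylor} and \eqref{EqE}.

Suppose first that $\ell\mid D$. Then $\ell\ne g$, since $D=V_g(V_{2^j})\equiv V_{2^j}\bmod g$ and $g$ is large. By \eqref{EqTaylor} we have $W/D\equiv\pm g\bmod D$, so $D$ also has valuation $c$. Both sides of \eqref{EqGoal} are then divisible by $\ell^{4c}$, and no further condition on $n$ is needed.

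Suppose now that $\ell\nmid D$. By (a), $\ell$ is odd and unramified in $\Q(\alpha)$. Put $\gamma=\alpha^{2^j}$ and work at a prime above $\ell$. There $\gamma^{2m}\equiv-1$ and $\gamma^{2g}\not\equiv-1$. Since $m=g^2$ with $g$ prime, $\gamma$ has order $4m$. In particular $\ell\equiv\pm1\bmod4m$.

Write $n=g+4mq$ and $Y=Y(q)$. We have
$$
Y(q)-Y(q')=\big(\gamma^{2m(q-q')}-\gamma^{-2m(q-q')}\big)\big(\gamma^{g+2m(q+q')}-\gamma^{-g-2m(q+q')}\big).
$$
The second factor is a unit, because $\gamma^{2g}\not\equiv1$. The element $\gamma^{4m}-1=(\gamma^{2m}-1)\gamma^mW$ has valuation $c$. So the valuation of the first factor is $c$ plus that of $q-q'$.

Hence $q\mapsto(Y(q)-D)/\ell^c$ permutes the residues modulo every power of $\ell$. By Hensel's lemma, $D^4+WE_j(\mathbf r)$ has a fourth root in $D+\ell^c\Z_\ell$. So \eqref{EqGoal} holds for all $q$ in a suitable class modulo $\ell^{3c}$. As $\ell\nmid4m$, this is a condition on $n$ modulo $\ell^{3c}$.

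Let $\Pi_1$ be the product of these prime powers $\ell^{3c}$. It remains to check coprimality. We have $\ell\nmid\Pi$, because $\ell\ge4m-1$. Suppose that $2h_i+1=b\ell$. Then $0<b<L$, and $\pm b\equiv2e_i+1\bmod m$. For large $m$ this gives $b=2e_i+1>L$, which is a contradiction.
\end{proof}

\subsection{Certifying the inequality}
This is the only paragraph in which Hypothesis \ref{Hyp} is used.

\begin{proposition}\label{PropComplete}
Assume that Hypothesis \ref{Hyp} holds with our value of $k$. If $\Sigma$ has an admissible solution, then there is an accepted triple.
\end{proposition}
\begin{proof}
Keep the choices made above. Put
$$
F_0=\sum_{i=0}^\nu\Phi_i(V_{r_i})\frac M{C_i},\qquad a_1=1+Q(H-1+F_0),\qquad a_2=1+Q(H-1-F_0),
$$
and put $b_i=QG^2M/C_{\nu+i}$ for $1\le i\le k$.

We check the requirements of Hypothesis \ref{Hyp}. Since $r_i\le m$ and $A<\alpha^2$, both $F_0$ and $A^mb_i/Q$ are $O(M\alpha^{(3\delta+d_0+2-L)m})$. By \eqref{EqH} and the choice of $L$, this is $o(H)$. Thus $a_1\ge a_2>2A^m\sum_ib_i$ when $g$ is large. All these integers are at most $A^{\kappa m}$, for some $\kappa$ independent of $g$. The prime divisors of each $b_i$ are exactly those of $Q$, and $A!$ divides $Q$. Finally, $a_1\equiv a_2\equiv1\bmod Q$.

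So Hypothesis \ref{Hyp} provides $s_1,\dots,s_k$. Put $r_{\nu+i}=s_i$ and $f=F(\mathbf r)$. Then
$$
t_+=a_1+\sum_ib_iV_{s_i}\qquad\mbox{and}\qquad t_-=a_2-\sum_ib_iV_{s_i}
$$
are primes. They are $\equiv1\bmod Q$, so they exceed $Q$ and are $\equiv1\bmod4$.

By (b) and Lemma \ref{LemLift}, the integers $\Pi$, $\Pi_1$, $t_+t_-$ and $2h_i+1$ are pairwise coprime. Hence we can choose $n$ with
$$
n\equiv g\bmod\Pi,\qquad n\equiv n_1\bmod\Pi_1,\qquad n^2\equiv-1\bmod t_+t_-,
$$
$$
2n\equiv r_i\bmod 2h_i+1\qquad(0\le i\le\nu+k).
$$
The integer $B$ depends only on $m$ and $f$. Put $v=U_n(B)$, so that $y=V_{2n}(B)$. We now verify the six conditions.
\begin{itemize}
\item Condition \eqref{C1} holds by the choice of $v$.
\item We have $y\equiv V_{2n}\equiv V_{r_i}\bmod C_i$ by Lemma \ref{LemPer}(ii). This gives Condition \eqref{C2}.
\item For $T$ of type I or II, Lemma \ref{LemPer}(i) gives $y\equiv V_{2n}\equiv V_{2g}\bmod T^*$. By \eqref{EqRead}, this is Condition \eqref{C3}.
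\item For $T=V_{2(m+a)}$ we have $B\equiv V_{4g}\bmod T^*$ by \eqref{EqRead}, so $y\equiv V_{8gn}\bmod T^*$. Since $gn\equiv g^2\equiv-a\bmod m+a$, Lemma \ref{LemPer}(i) gives Condition \eqref{C4}.
\item Condition \eqref{C5} follows from Lemma \ref{LemLift} and \eqref{EqRead}.
\item Since $B\equiv2\bmod t_+t_-$, we have $v\equiv n\bmod t_+t_-$. This gives Condition \eqref{C6}. \qedhere
\end{itemize}
\end{proof}

Primality was more than we needed. The proof works as soon as every prime factor of $t_+t_-$ is $\equiv1\bmod4$ and exceeds $m^2$.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Given $P$, compute $\Sigma$ and all the data of Section \ref{SecStore} and Paragraph \ref{ParCond}. On the conic $u^2=(A^2-4)x^2+4$, put
$$
\xi=\frac{u+x\sqrt{A^2-4}}2,\qquad X=\alpha\,\xi^N .
$$
With this substitution, every element of $\Lambda$ becomes a polynomial in $x$ and $u$ with rational coefficients. The integral points of the conic are those with $\xi\in\pm\alpha^\Z$. Since $N$ is even, they give exactly the values $X=\alpha^m$ with $m\equiv1\bmod N$.

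Conditions \eqref{C2}--\eqref{C6} have the form $\mathfrak d_l\mid\mathfrak e_l$, where the $\mathfrak d_l$ are $M$, the $T^*$, and $t_+t_-$. At integral points these moduli are pairwise coprime. So the conditions together are equivalent to $d\mid e$, where
$$
d=\prod_l\mathfrak d_l,\qquad e=\sum_l\mathfrak e_l\prod_{l'\ne l}\mathfrak d_{l'} .
$$
Multiply $d$ and $e$ by a common positive integer, and multiply $S=(B^2-4)v^2+4$ by a non-zero square, so that all three have integer coefficients. This does not change the conditions.

We check the assumption of Proposition \ref{PropCombine}. Let $x,f,v\in\Z$ and $u=\pm\sqrt R$. Then $X$ is real and positive, so no test modulus vanishes. If $x=0$, then $X=\alpha$. If $x\ne0$, then $|\xi-\xi^{-1}|\ge\alpha-\alpha^{-1}$, so either $X\ge\alpha^{N+1}$ or $X\le\alpha^{1-N}$. The zeros of $M$ satisfy $\alpha^{1-N}<|X|<1$, so $M\ne0$ in every case. Thus $d=0$ forces $t_+t_-=0$. In that case $e$ is a non-zero multiple of $(v^2+1)M\prod_TT^*$, so $e\ne0$.

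Proposition \ref{PropCombine} now yields $P^\sharp\in\Z[x,f,v,w]$ which has an integral zero if and only if an accepted triple exists. Item (i) follows from Proposition \ref{PropSound} and Lemma \ref{LemDiag}. Item (ii) follows from Lemma \ref{LemDiag} and Proposition \ref{PropComplete}. The final assertion follows from the unsolvability of Hilbert's tenth problem over $\Z$ \cite{DPR, Mat}.
\end{proof}

\end{document}
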